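# Ordering conditioned Bernoulli vectors with arbitrary success probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition two vectors of independent Bernoulli variables, with success probabilities $p_i\le q_i$, on having at least $k$ successes. Let $\Pi$ be the largest probability with which a coupling can order them. Broman, van de Brug, Kager and Meester found $\lim\Pi$ for vectors made of finitely many homogeneous blocks. We give a necessary and sufficient condition for $\Pi=1$, valid for every length and all parameters. It reveals a second phase transition in the block model. We also prove a limit theorem without block structure, which contains theirs and yields critical windows of width $n^\gamma$ for every $\gamma\in[1/2,1)$.

## 1. Results

Let $0<p_i\le q_i<1$ for $1\le i\le n$, and let $0\le k<n$. Write $P_r$ for the product measure on $\{0,1\}^n$ with means $r_i$, and put $S_j(x)=x_1+\dots+x_j$. Define

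$$\mu=P_p(\cdot\mid S_n\ge k),\qquad \nu=P_q(\cdot\mid S_n\ge k),\qquad \Pi=\max_{X\sim\mu,\,Y\sim\nu}\mathbb P(X\le Y).$$

Put $u_i=p_i/(1-p_i)$, $v_i=q_i/(1-q_i)$ and $\beta_i=u_i/v_i$. **We label the coordinates so that $1\ge\beta_1\ge\dots\ge\beta_n$.** The maximal intervals on which $\beta$ is constant are called *levels*. Their endpoints are $0=j_0<j_1<\dots<j_M=n$.

### Previous results

The best results I know of are those of Broman, van de Brug, Kager and Meester [1], who extended the homogeneous case treated in [2, 3].

For finite $n$, they show that $\Pi=1$ if $M=1$ (Proposition 1.3), and observe that this condition is not necessary. They also show that $\Pi<1$ if $\beta_1=1>\beta_n$ and $k\ge1$ (Proposition 2.4).

Their main result, Theorem 1.8, concerns the *block model*. There is a fixed number of blocks, of sizes asymptotically proportional to $n$. On each block $(p_i,q_i)$ has a fixed value, and $k/n\to\alpha\in(0,1)$. Let $\hat k=\sum_i u_i/(u_i+\beta_1)$ and $\hat\alpha=\lim\hat k/n$. If $M\ge2$ and $(k-\hat k)/\sqrt n\to K$, then $\Pi$ tends to $1$, to an explicit $P_K\in(0,1)$, or to $0$, according as $K=-\infty$, $K\in\mathbb R$ or $K=\infty$.

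### An exact criterion

**Theorem 1.** For all $n,k,p,q$ as above, the following are equivalent.

- (a) $\Pi=1$, that is, $\nu$ stochastically dominates $\mu$.
- (b) $\mu(S_j=0)\ge\nu(S_j=0)$ for all $1\le j\le n-k$.
- (c) This inequality holds for $j=\min(j_l,n-k)$, $1\le l<M$.

Moreover, there is $k^*=k^*(p,q)\in\{0,\dots,n-1\}$ such that $\Pi=1$ exactly when $k\le k^*$. Domination holds for every $k$ if and only if

$$\beta_1\Big(1+\sum_i 1/u_i\Big)\le 1+\sum_i 1/v_i .$$

Finally, if $M=2$, then $\Pi=\min_{s\in\mathbb Z}\{\mu(S_{j_1}\le s)+\nu(S_{j_1}>s)\}$.

Thus domination of the whole vector is decided by the position of its first success.

In the block model, let $u(s),v(s)$ be the limiting step functions on $[0,1]$, and let $\tau_l=\lim j_l/n$. For $t\le1-\alpha$ put

$$F_u(t,\alpha)=\inf_{\theta\ge0}\Big\{\int_t^1\log(1+u(s)e^\theta)\,ds-\theta\alpha\Big\},\qquad G=F_u-F_v.$$

Let $\Psi_l(\alpha)=G(\tau_l\wedge(1-\alpha),\alpha)-G(0,\alpha)$.

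**Corollary 2.** In the block model with $M\ge2$ and $\beta_1<1$, the function $\min_{1\le l<M}\Psi_l$ has a unique zero $\alpha^*$ in $(0,\hat\alpha)$, and $k^*/n\to\alpha^*$.

So the regime $\Pi\to1$ of [1] splits in two. For large $n$, $\Pi$ equals $1$ if $\alpha<\alpha^*$, and is less than $1$ if $\alpha^*<\alpha<\hat\alpha$.

### The limit without blocks

We now consider sequences of instances in which all parameters may depend on $n$. Let $\theta\ge0$ be the least number for which the tilted probabilities $c_i=u_ie^\theta/(1+u_ie^\theta)$ satisfy $\sum c_i\ge k$. Put

$$\sigma^2=\sum_i c_i(1-c_i),\qquad \kappa_n=\theta\sigma+\frac{k-\sum_i c_i}{\sigma}.$$

Define $\theta',d_i,\sigma',\kappa_n'$ in the same way from $q$. Set

$$h_i=\operatorname{logit}c_i-\operatorname{logit}d_i=\log\beta_i+\theta-\theta',\qquad
\lambda_i=\frac{(c_i-d_i)_+^2}{c_i(1-d_i)},\qquad \Lambda=\sum_i\lambda_i .$$

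Let $t_j=\sigma^{-2}\sum_{i\le j}c_i(1-c_i)$, and let $g_n(t)=\sigma h_j$ for $t\in(t_{j-1},t_j]$. This function is nonincreasing.

Call a sequence *regular* if $\sigma\to\infty$, $\Lambda$ is bounded, and the following hold.

- **(R1)** $\kappa_n\to\kappa$ and $\kappa_n'\to\kappa'$ in $[-\infty,\infty]$.
- **(R2)** $g_n$ converges almost everywhere to a nonincreasing $g:(0,1)\to[-\infty,\infty]$.
- **(R3)** There are integers $m=m_n\ge0$ with $t_m\to0$, with $h_i>0$ for $i\le m$, and with
$$\lim_{\eta\downarrow0}\limsup_n\sum_{i>m,\ t_i\le\eta}\lambda_i=0 .$$
Under $P_d$, the likelihood ratio $L_n=P_c(\xi)/P_d(\xi)$ of the prefix $\xi=(x_1,\dots,x_m)$ converges in law to some $L$.

*Every sequence with $\sigma\to\infty$ and $\Lambda$ bounded has a regular subsequence.* For (R2), use Helly's theorem. For (R3), pass to a subsequence on which $\sum\lambda_i\delta_{t_i}$ converges weakly. Let $\eta_n\to0$ so slowly that the mass of $[0,\eta_n]$ tends to the limiting atom at $0$, and take $m=\#\{i:t_i\le\eta_n,\ h_i>0\}$. The $L_n$ have mean one and so are tight.

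Let $W^\circ$ be a standard Brownian bridge and $N$ a standard normal variable. Let $\zeta_\kappa$ be independent of $W^\circ$, with the law of $N-\kappa_+$ given $N\ge\kappa$, and let $\zeta_\infty=0$. Put $W^\kappa(t)=W^\circ(t)+t\zeta_\kappa$. In particular, $W^{-\infty}$ is Brownian motion.

We shall see that $g_+\in L^2$, so $H(t)=\int_0^tg\in[-\infty,\infty)$ is well defined. For $\ell\ge0$, let $\Gamma(\ell)$ be the largest mass of a measure on

$$\{(w,w')\in C[0,1]^2:\ w+H\le w'\}$$

whose marginals are bounded by $\ell\operatorname{Law}(W^\kappa)$ and $\operatorname{Law}(W^{\kappa'})$. Let $\tau=\sup\{t:g(t)>-\infty\}$, with $\sup\emptyset=0$.

**Theorem 3.**

- (a) For every instance, $\Pi\le C/\Lambda$, where $C$ is an absolute constant.
- (b) Along every regular sequence with $\kappa'<\infty$,
$$\Pi\longrightarrow\mathbb E\,\Gamma(L).$$
If a regular sequence has $\sum_i|c_i-d_i|/\sigma\to\infty$, then automatically $\kappa'=-\infty$.
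- (c) If $\tau=0$, then $\Gamma(\ell)=\min(\ell,1)$. If $\tau>0$ and $g$ equals a constant $g_0$ on $(0,\tau)$, then
$$\Gamma(\ell)=\inf_{z\in\mathbb R}\big\{\ell\,\mathbb P(W^\kappa(\tau)+g_0\tau\le z)+\mathbb P(W^{\kappa'}(\tau)>z)\big\}.$$

The theorem allows probabilities tending to $0$ or $1$, and $k=o(n)$. For probabilities bounded away from $0$ and $1$ it gives the following. Here $\Phi$ is the standard normal distribution function.

**Corollary 4.** Fix $\varepsilon>0$. Suppose that $\varepsilon\le p_i\le q_i\le1-\varepsilon$, that $k\le(1-\varepsilon)n$, and that

$$n^{-1/2}\min_b\sum_i|\beta_i-b|\to\infty.\tag{1}$$

- (a) Every subsequence has a further subsequence on which either $\Lambda\to\infty$, or Theorem 3(b) applies with $\kappa'=-\infty$.
- (b) $\Pi\to0$ if and only if $\sum_i(h_i)_+^2\to\infty$.
- (c) If $P_p(S_n\ge k)\to1$, then $\Pi\to1$. If $\limsup P_p(S_n\ge k)<1$, then $\Pi\to1$ if and only if $\sum_i(h_i+A/\sqrt n)_+^2\to0$ for every $A>0$.
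- (d) If $\max_b\#\{i:|\beta_i-b|\le n^{-1/2}\}=o(n)$, then
$$\Pi=1-d_{\rm TV}(P_{c\vee d},P_d)+o(1).\tag{2}$$
If also $(h_1)_+\to0$, then $\Pi=2\Phi(-\sqrt\Lambda/2)+o(1)$.

**The block model.** When $M\ge2$, condition (1) holds, and (b) and (c) give the limits $0$ and $1$ of [1]. In the critical window, let $s=\lim\sigma/\sqrt n$. Then $L=1$, $\tau=\lim t_{j_1}$, and $g$ is constant on $(0,\tau)$. The pair $(\kappa,g_0)$ equals $(\infty,K/s)$ if $\beta_1<1$, and $(K/s,K_+/s)$ if $\beta_1=1$. Theorem 3(c) then gives the infimum that is evaluated as $P_K$ in [1, Lemma 4.5].

**New windows.** Fix $a>0$ and $0<p<r<1$. Take $p_i=p$ and $\operatorname{logit}q_i=\operatorname{logit}r+(i/n)^a$, and let

$$k=rn+(K+o(1))\,r(1-r)\,n^{(a+1)/(2a+1)}.$$

For large $n$ we have $c_i=k/n$, $d=q$ and $h_i=(K+o(1))n^{-a/(2a+1)}-(i/n)^a$. A Riemann sum and Corollary 4(d) give

$$\Pi\to2\Phi\left(-\sqrt{\frac{a^2r(1-r)}{2(a+1)(2a+1)}}\;K_+^{\,1+1/(2a)}\right).$$

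**Scope.** For nonconstant $g$, the limit is a Brownian variational problem for which I do not claim a closed form. Theorem 3 also leaves out regular sequences with $\kappa'=\infty$, which cannot occur under (1). Theorem 1 has no such restriction.

## 2. Tools and a reduction to partial sums

For finite measures $\mu,\nu$, a *subcoupling* is a measure whose marginals are bounded by $\mu$ and $\nu$. Let $\Pi(\mu,\nu)$ be the largest mass of a subcoupling carried by ordered pairs. Besides textbook results, we use three facts.

**(T1)** On a finite preordered set, or on $\mathbb R$,
$$\Pi(\mu,\nu)=\inf_{U\text{ up-set}}\{\mu(U^c)+\nu(U)\}.$$
This is Strassen's duality [9]; see also [6]. For unequal masses, pad the lighter measure with an isolated incomparable point. In particular, $\Pi$ is 1-Lipschitz in each argument for the $\ell^1$ norm $\|\cdot\|$. It does not decrease when $\nu$ is made stochastically larger.

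**(T2)** For a Bernoulli product measure, the conditional law given $a$ successes is stochastically dominated by the conditional law given $b\ge a$ successes. This is due to Jonasson and Nerman; see [1, Lemma 2.2].

**(T3)** Let $S$ be a sum of independent Bernoulli variables with variance $s^2$, and let $\phi=\Phi'$. Then
$$\sup_{r\in\mathbb Z}\big|s\,\mathbb P(S=r)-\phi((r-\mathbb ES)/s)\big|\le C/s$$
(Platonov; see [8]). Also, $\lfloor\mathbb ES\rfloor$ or $\lceil\mathbb ES\rceil$ is a mode of $S$ [4].

Write $u^x=\prod u_i^{x_i}$. Write $x\sqsubseteq y$ if $S_{j_l}(x)\le S_{j_l}(y)$ for every $l$. The next proof is a weighted version of the shifting technique of extremal set theory.

**Lemma 5.** Let $\mu(x)=a(S_n(x))u^x$ and $\nu(x)=b(S_n(x))v^x$, where $a,b\ge0$ are arbitrary and $\beta_i=u_i/v_i$ is nonincreasing. Then $\Pi(\mu,\nu)$ is the same for $\le$ and for $\sqsubseteq$.

*Proof.* Among the coordinatewise increasing functions $\varphi:\{0,1\}^n\to[0,1]$ that maximize $\int\varphi\,d(\mu-\nu)$, choose one that minimizes $\sum_xv^x\varphi(x)^2$.

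Fix $i\ne j$ with $\beta_i\ge\beta_j$. For a configuration $z$ of the other coordinates, let $z^{10}$ be its completion with $(x_i,x_j)=(1,0)$, and similarly for the other three completions. Put

$$\bar\varphi(z)=\frac{v_i\varphi(z^{10})+v_j\varphi(z^{01})}{v_i+v_j}.$$

For every $z$, replace $\varphi(z^{10})$ by $\varphi(z^{10})\vee\bar\varphi(z)$, and $\varphi(z^{01})$ by $\varphi(z^{01})\wedge\bar\varphi(z)$. Both new values increase with $z$ and lie between $\varphi(z^{00})$ and $\varphi(z^{11})$. So the new function is increasing.

A change occurs only where $\varphi(z^{10})<\varphi(z^{01})$. There the two values change by $\delta/v_i$ and $-\delta/v_j$, for some $\delta>0$. This preserves the $\nu$-integral and changes the $\mu$-integral by a nonnegative multiple of $\beta_i-\beta_j$. It strictly decreases the sum of squares. By the choice of $\varphi$, no change occurs.

Hence $\varphi$ is invariant under permutations within levels, and does not decrease when a one moves left. Suppose $x\sqsubseteq y$, and move the ones of $x$ to the right ends of their levels. Then $S_j(x)\le S_j(y)$ for every $j$, so $y$ is obtained from $x$ by moving ones left and adding ones. Thus $\varphi$ is $\sqsubseteq$-increasing. Some set $\{\varphi>t\}$ is therefore a $\sqsubseteq$-up-set that attains the infimum in (T1) for $\le$. Since every $\sqsubseteq$-up-set is a $\le$-up-set, the two infima agree. ∎

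## 3. The exact criterion

For integers $r\le n-j$, let $Z_j^u(r)$ be the sum of $\prod_{i>j}u_i^{x_i}$ over all $(x_{j+1},\dots,x_n)$ with at least $r$ ones. Put $R_j(r)=Z_j^u(r)/Z_j^v(r)$.

**Lemma 6.** Let $1\le j\le n$ and $r\le n-j$. If $\beta_jR_j(r-1)\le R_j(r)$, then $\beta_jR_j(r-2)\le R_j(r-1)$.

*Proof.* The case $j=n$ is trivial. For a positive vector $a$ and $b>0$, define

$$e_s(a,b)=[z^s]\frac{\prod_i(1+a_iz)}{1-bz},\qquad Q_s=\frac{e_{s+1}}{e_s}\qquad(s\ge0).$$

We claim that if $a'\ge a$ and $b'\le b$, then

$$Q_s(a',b')\le Q_s(a,b)\ \Longrightarrow\ Q_{s+1}(a',b')\le Q_{s+1}(a,b).\tag{3}$$

The lemma follows from (3). Indeed, take $a_i=1/v_i$ and $a_i'=\beta_j/u_i\ge a_i$ for $i>j$, and $s=n-j-r$. Counting zeros instead of ones gives
$$\frac{\beta_jR_j(r-1)}{R_j(r)}=\frac{Q_s(a',\beta_j)}{Q_s(a,1)}.$$

First suppose that $a$ and $a'$ differ in at most one coordinate. We show that $\rho_s=e_s(a',b')/e_s(a,b)$ increases strictly up to some index $s_0\ge0$ and is nonincreasing afterwards, which gives (3).

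With only the exceptional coordinate present, $\rho_s$ is proportional to $(b'/b)^s$ for $s\ge1$, so the assertion holds. Multiplying both generating functions by a common factor $1+a_iz$ leaves $\rho_0$ unchanged. For $s\ge1$ it replaces $\rho_s$ by an average $\tilde\rho_s$ of $\rho_{s-1}$ and $\rho_s$ with positive weights. Therefore

$$\tilde\rho_s\le\rho_s<\tilde\rho_{s+1}\quad(s<s_0),\qquad \tilde\rho_s\ge\rho_s\ge\tilde\rho_{s+1}\quad(s>s_0).$$

So the assertion persists as the common factors are added.

For the general case, note that $Q_s$ is nondecreasing in each $a_i$. Indeed, $Q_s=(f_{s+1}+a_if_s)/(f_s+a_if_{s-1})$, where $f$ is the coefficient sequence with the $i$-th factor omitted and $f_{-1}=0$. This sequence is log-concave, being a convolution of log-concave sequences without internal zeros.

Now induct on the number of differing coordinates, and assume the left side of (3). Obtain $a''$ from $a$ by raising one differing coordinate to its value in $a'$. Then

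$$Q_s(a'',b)\ge Q_s(a,b)\ge Q_s(a',b')\ge Q_s(a'',b').$$

By continuity, $Q_s(a'',b'')=Q_s(a,b)$ for some $b''\in[b',b]$. The induction hypothesis and the one-coordinate case give

$$Q_{s+1}(a',b')\le Q_{s+1}(a'',b'')\le Q_{s+1}(a,b).\qquad∎$$

On the line, a unimodal likelihood ratio reduces stochastic order to comparisons at the extreme points; see Klenke and Mattner [7]. We apply this principle one level at a time.

### Proof of Theorem 1

Clearly (a) implies (b), and (b) implies (c).

Let $\Omega_l$ be the set of prefixes of length $j_l$ of vectors with at least $k$ ones. Preorder it by comparing $S_{j_1},\dots,S_{j_l}$, and use $\mu,\nu$ also for the marginals on $\Omega_l$. By (T1) and Lemma 5,

$$\Pi=1+\min\{(\mu-\nu)(D):D\subset\Omega_M\text{ a }\sqsubseteq\text{-down-set}\}.\tag{4}$$

With $j=j_l$, summation by parts shows that $f_l=\mu/\nu$ on $\Omega_l$ equals $A_l(x)\rho_l(S_j(x))$, where

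$$A_l(x)=\prod_{1\le i<l}(\beta_{j_i}/\beta_{j_{i+1}})^{S_{j_i}(x)},\qquad \rho_l(s)=\frac{\beta_j^sR_j(k-s)}{R_0(k)}.$$

The factor $A_l(x)$ is an increasing function of the shorter prefix $x^-\in\Omega_{l-1}$. Consider the property

$$f_l(y)<1\ \Longrightarrow\ \rho_l\text{ is nonincreasing from }S_j(y)\text{ onwards}.\tag{5}$$

It always holds for $l=M$, because $\rho_M(s)$ is proportional to $\beta_n^s$.

Under (c), it also holds for $l<M$. Let $o\in\Omega_l$ be the prefix of the vector $0^{n-k}1^k$. Then $o\sqsubseteq y$ for all $y$, and (c) says that $f_l(o)\ge1$. If $f_l(y)<1$, then $\rho_l(S_j(y))<\rho_l(S_j(o))$. So $\rho_l$ decreases at some step before $S_j(y)$, and by Lemma 6 it never increases afterwards.

*Removing a level.* Assume (5), and let $D\subset\Omega_l$ be a down-set. Define the down-set

$$D'=\{z\in\Omega_{l-1}:z\sqsubseteq y^-\text{ for some }y\in D\text{ with }f_l(y)<1\},$$

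and let $E=\{x\in\Omega_l:x^-\in D'\}$. On $D\setminus E$ we have $f_l\ge1$.

Let $x\in E\setminus D$, with $y$ as in the definition of $D'$. Then $x^-\sqsubseteq y^-$ but $x\not\sqsubseteq y$, so $S_j(x)>S_j(y)$. By (5) and the monotonicity of $A_l$, we get $f_l(x)\le f_l(y)<1$. Hence

$$(\mu-\nu)(D')=(\mu-\nu)(E)\le(\mu-\nu)(D).$$

Under (c) we can remove every level. We reach the one-point set $\Omega_0$, on which $\mu=\nu$, so (4) gives $\Pi=1$. Without (c) we can still remove the last level, which proves the formula for $M=2$.

*Monotonicity in $k$.* Condition (b) says that $R_j(k)\ge R_0(k)$ for $j\le n-k$. Assume this for some $k\ge1$; we prove it for $k-1$.

Splitting on $x_j$ shows that, for $r\le n-j$, the number $R_{j-1}(r)$ is an average of $R_j(r)$ and $\beta_jR_j(r-1)$ with positive weights. For $r=n-j+1$ it equals $\beta_jR_j(r-1)$.

From $R_1(k)\ge R_0(k)$ we obtain $\beta_1R_1(k-1)\le R_0(k)\le R_1(k)$. Lemma 6 and averaging then give $R_0(k-1)\le R_1(k-1)$. Thus $\beta_1R_0(k-1)\le R_0(k)$.

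We now show that $R_j(k-1)\ge R_0(k-1)$, by induction on $j\le n-k+1$. If $j\le n-k$ and $\beta_jR_j(k-1)\le R_j(k)$, then Lemma 6 and averaging give $R_j(k-1)\ge R_{j-1}(k-1)$. Otherwise

$$\beta_jR_j(k-1)\ge R_{j-1}(k)\ge R_0(k)\ge\beta_1R_0(k-1),$$

which suffices because $\beta_j\le\beta_1$.

Since $\Pi=1$ for $k=0$, the threshold $k^*$ exists. For $k=n-1$, condition (b) is the single inequality $\mu(x_1=0)\ge\nu(x_1=0)$. This is the stated criterion for domination at every $k$. ∎

### Proof of Corollary 2

If $j\le n-k$, $j/n\to t$ and $k/n\to\alpha$, then $n^{-1}\log Z_j^u(k)\to F_u(t,\alpha)$. For $t<1-\alpha$, this is Cramér's estimate for a sum of finitely many binomials. For $t=1-\alpha$, only $o(n)$ zeros are allowed, and both sides equal $\int_t^1\log u$.

By Theorem 1, for large $n$ domination holds if $\min_l\Psi_l(\alpha)>0$, and fails if this minimum is negative. Each $\Psi_l$ is continuous. It suffices to show that on $(0,\hat\alpha)$ each $\Psi_l$ is first a positive constant and then strictly decreasing, and that $\Psi_1(\hat\alpha)<0$.

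Let $\theta_u(t)$ be the minimizer in $F_u(t,\alpha)$, so that $\partial_\alpha F_u=-\theta_u(t)$. Put $\hat\theta=-\log\beta_1>0$. For $\alpha<\hat\alpha$ we have $\theta_v(0)=0$ and $\theta_u(0)<\hat\theta$. There are three ranges.

- If $\alpha\le\int_{\tau_l}^1p$, all the minimizers vanish, and $\Psi_l=\int_0^{\tau_l}\log\frac{1+v}{1+u}>0$.
- If $\int_{\tau_l}^1p<\alpha<1-\tau_l$, then $\Psi_l'=\theta_u(0)-\theta_u(\tau_l)+\theta_v(\tau_l)$. When $\theta_v(\tau_l)=0$, this is negative because $\theta_u(\tau_l)>\theta_u(0)$. Otherwise it is negative because $ue^{\hat\theta}\le v$ gives $\theta_u(\tau_l)\ge\theta_v(\tau_l)+\hat\theta$.
- If $\alpha>1-\tau_l$, then $\Psi_l'=\theta_u(0)+\log\frac{u(1-\alpha)}{v(1-\alpha)}<0$, except at finitely many points.

Finally, let $t=\tau_1\wedge(1-\hat\alpha)$ and $\hat c=u/(u+\beta_1)$. Then $\hat c=q$ on $(0,\tau_1)$ and $\hat c<q$ on $(\tau_1,1)$. Shifting $\theta$ by $\hat\theta$ in $F_u$ gives

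$$\Psi_1(\hat\alpha)\le I(q)-I(\hat c),\qquad I(r)=\sup_{\theta\ge0}\Big\{\theta\hat\alpha-\int_t^1\log(1-r+re^\theta)\Big\}.$$

We have $I(\hat c)>0$, since $\int_t^1\hat c<\hat\alpha$. If $I(q)>0$, its supremum is attained at some $\theta\in(0,\infty]$, and there replacing $q$ by $\hat c$ strictly increases the expression. In either case $I(q)<I(\hat c)$. ∎

## 4. Conditioned walks

We compare $\mu$ with its tilted product measure, as in Hájek's treatment of rejective sampling [5]. With $\omega(r)=e^{-\theta(r-k)}\mathbf 1_{r\ge k}$,

$$\mu(x)=P_c(x)\,\frac{\omega(S_n(x))}{\mathbb E_c\,\omega(S_n)}.$$

Given $m$, let $w_n$ be the piecewise linear path with $w_n(t_j)=\sigma^{-1}\sum_{m<i\le j}(x_i-c_i)$.

**Lemma 7.**

(i) If $\sum_{i\notin J}c_i(1-c_i)\ge\delta\sigma^2$, then the marginal of $\mu$ on the coordinates in $J$ has density at most $C\delta^{-1/2}$ with respect to $P_c$.

Suppose further that $\sigma\to\infty$, $\kappa_n\to\kappa$ and $t_m\to0$.

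(ii) Under $\mu$, $w_n\Rightarrow W^\kappa$. If $t_j\to T\in(0,1)$, the marginal of $\mu$ on $[1,j]$ is within $o(1)$ in norm of $P_c^{[1,m]}\otimes\bar\mu$, where $\bar\mu$ is the marginal on $(m,j]$.

(iii) If prefixes $\xi=\xi^{(n)}$ satisfy $\sum_{i\le m}(\xi_i-c_i)=o(\sigma)$, then $\mu(\xi)/P_c(\xi)\to1$, and $w_n\Rightarrow W^\kappa$ under $\mu(\cdot\mid\xi)$.

*Proof.* (i) Put $V=\min(1,\sigma^{-1}\sum_{r\in\mathbb Z}\omega(r))$. By (T3), $\mathbb E_c[\omega(S_n)\mid x_J]\le C\delta^{-1/2}V$. It remains to show that $\mathbb E_c\,\omega(S_n)\ge V/C$. For large $\sigma$, sum (T3) over $0\le r-\sum c_i\le\sigma$. For bounded $\sigma$, note that $\omega=1$ at the mode given by (T3). The probability of that mode is bounded below, by Chebyshev's inequality.

(ii) and (iii). Let $t_j\to T\in[0,1)$. The density of $\mu$ on $[1,j]$ is a function $\psi_n(y)$ of $y=\sigma^{-1}\sum_{i\le j}(x_i-c_i)$, and it is uniformly bounded by (i).

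If $\kappa<\infty$, the central limit theorem gives, locally uniformly,

$$\psi_n(y)\to\psi_T(y)=\frac{\mathbb E\,\omega_\kappa(y+\sqrt{1-T}\,N)}{\mathbb E\,\omega_\kappa(N)},\qquad \omega_\kappa(z)=e^{-\kappa_+z}\mathbf 1_{z\ge\kappa\wedge0}.$$

If $\kappa=\infty$, the normalized weights $\omega(r)$ concentrate on $r=k+o(\sigma)$. Then (T3) gives the same convergence with $\psi_T(y)=(1-T)^{-1/2}e^{-y^2/(2(1-T))}$.

In both cases $\psi_T(w(T))$ is the density of $W^\kappa|_{[0,T]}$ with respect to Wiener measure, and $\psi_0(0)=1$. The last identity gives $\mu(\xi)/P_c(\xi)\to1$.

Under $P_c$, the centred sum of the first $m$ coordinates is $o(\sigma)$ in probability. So the density is within $o(1)$ in $L^1(P_c)$ of $\psi_T(w_n(t_j))$, which does not depend on the prefix. This proves the product approximation.

Donsker's theorem for triangular arrays now gives both weak convergence statements on every $[0,T]$. Tightness of the increments on $[1/2,1]$ follows from (i), applied to $J=[1,m]\cup\{i:t_i\ge1/2\}$. ∎

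## 5. Proof of Theorem 3

The identities $c_i-d_i=c_i(1-d_i)(1-e^{-h_i})=d_i(1-c_i)(e^{h_i}-1)$ give

$$1-e^{-h_i}\le\frac{c_i-d_i}{c_i(1-c_i)}\le e^{h_i}-1,\qquad \lambda_i\ge c_i(1-c_i)(1-e^{-h_i})_+^2 .\tag{6}$$

When $c_i>d_i$ we have $c_i(1-d_i)\le c_i(1-c_i)+(c_i-d_i)$. So Cauchy–Schwarz gives, for any set $J$,

$$\sum_{i\in J}(c_i-d_i)_+\le\Lambda+\Big(\Lambda\sum_{i\in J}c_i(1-c_i)\Big)^{1/2}.\tag{7}$$

### Part (a)

Let $a_i=(1-e^{-h_i})_+\le1$. The means of the increasing function $\sum a_ix_i$ under $P_c$ and $P_d$ differ by $\Lambda$, and both variances are at most $\Lambda$.

Split the coordinates into a single index and two sets that each carry at most half of $\sigma^2$. For $\Lambda\ge4$, Lemma 7(i) and Chebyshev's inequality give

$$\mu\Big(\Big|\sum a_i(x_i-c_i)\Big|\ge\Lambda/2\Big)\le C/\Lambda .$$

The same holds for $\nu$ and $d$. Now apply (T1) with $U=\{x:\sum a_i(x_i-d_i)\ge\Lambda/2\}$. The case $\Lambda<4$ is trivial.

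### Part (c)

If $\tau=0$, the constraint $w+H\le w'$ is void for paths starting at $0$.

In the second case the constraint concerns only $[0,\tau]$. Given its value at $\tau$, each of $W^\kappa+H$ and $W^{\kappa'}$ is, on that interval, a Brownian bridge to that value. Using the same bridge for both turns ordered endpoints into ordered paths. So the problem is one-dimensional, and (T1) gives the formula.

### Part (b)

**Step 1: preliminaries.** Let $H_n$ and $w_n'$ be piecewise linear, with

$$H_n(t_j)=\sigma^{-1}\sum_{m<i\le j}(c_i-d_i),\qquad w_n'(t_j)=\sigma^{-1}\sum_{m<i\le j}(y_i-d_i).$$

The inequality $w_n+H_n\le w_n'$ at $t_j$ means $\sum_{m<i\le j}x_i\le\sum_{m<i\le j}y_i$.

By (6) and Fatou's lemma, $\int g_+^2<\infty$. By (6), the slope of $H_n$ tends to $g$ almost everywhere. For $0<T<\tau$ and large $n$, monotonicity shows that the $g_n$ are uniformly bounded below on $(0,T]$, and uniformly bounded on each $[\eta,T]$. Together with (7), this yields

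$$H_n\to H\text{ uniformly on }[0,T],\qquad \sum_{t_i\le T}|c_i-d_i|=O(\sigma).\tag{8}$$

Also $|c_i(1-c_i)-d_i(1-d_i)|\le|c_i-d_i|$.

Put $\Delta=\sum|c_i-d_i|$. By passing to subsequences, it suffices to treat two cases.

*Case I: $\Delta=O(\sigma)$.* Fatou's lemma shows that $g$ is integrable, so $\tau=1$ and $H$ is continuous. By (7) and (8),

$$\limsup_n\ \sup_{[0,1]}(H_n-H)\le0.\tag{9}$$

Moreover $\sigma'/\sigma\to1$, and the time scales defined by $c$ and by $d$ differ uniformly by $o(1)$. So Lemma 7 applies to $\nu$ and $w_n'$, with limit $W^{\kappa'}$.

*Case II: $\Delta/\sigma\to\infty$.* By (7), $\sum d_i-k\ge\sum(d_i-c_i)=\Delta-O(\sigma)$, whereas $\sigma'^2\le\sigma^2+\Delta$. Hence eventually $\theta'=0$, and $\kappa'=-\infty$, and $\|\nu-P_d\|\to0$. This proves the last sentence of (b). By (8) and Donsker's theorem, $w_n'$ converges to Brownian motion on $[0,T]$ for every $T<\tau$.

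All functions of $\ell$ used below take values in $[0,1]$ and are 1-Lipschitz, as one sees by rescaling subcouplings. Limiting inequalities that hold for each fixed $\ell$ can therefore be integrated against $L_n\Rightarrow L$.

**Step 2: the upper bound.** If $\tau=0$, the up-set $\{L_n>1\}$ gives $\Pi\le\mathbb E_d\min(L_n,1)+o(1)$, as required.

Otherwise fix $0<T<\tau$, and let $j$ be the first index with $t_j\ge T$. Let $\bar\mu,\bar\nu$ be the marginals on $(m,j]$. Discarding later coordinates cannot decrease $\Pi$. So by Lemma 7(ii) and Step 1,

$$\Pi\le\Pi\big(P_c^{[1,m]}\otimes\bar\mu,\ P_d^{[1,m]}\otimes\bar\nu\big)+o(1).$$

The up-sets minimizing $\ell\bar\mu(U^c)+\bar\nu(U)$ are closed under unions. Let $U_\ell$ be the largest. For $\ell<\ell'$, comparing $U_\ell$ with $U_\ell\cap U_{\ell'}$ gives

$$(\bar\nu-\ell'\bar\mu)(U_\ell\setminus U_{\ell'})\le(\bar\nu-\ell\bar\mu)(U_\ell\setminus U_{\ell'})\le0 .$$

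Hence $U_\ell\cup U_{\ell'}$ is a minimizer for $\ell'$, and $U_\ell\subset U_{\ell'}$. Since $L_n$ is increasing in $\xi$, the set $\{(\xi,z):z\in U_{L_n(\xi)}\}$ is an up-set. Therefore

$$\Pi\le\mathbb E_d\,\Pi(L_n\bar\mu,\bar\nu)+o(1).$$

Define $\Gamma^T$ like $\Gamma$, but with the constraint imposed only on $[0,T]$. The path laws of optimal subcouplings of $\ell\bar\mu$ and $\bar\nu$ are tight. By (8), their limit points satisfy $w+H\le w'$ on $[0,T]$, and they extend to $[0,1]$ through the conditional laws. Thus $\limsup\Pi(\ell\bar\mu,\bar\nu)\le\Gamma^T(\ell)$.

As $T\uparrow\tau$, any weak limit of optimizers for $\Gamma^T(\ell)$ satisfies the constraint on $[0,\tau)$. It then satisfies it everywhere, since $H(\tau)=H(\tau-)$ and $H=-\infty$ after $\tau$. Hence $\Gamma^T\downarrow\Gamma$, and $\limsup\Pi\le\mathbb E\Gamma(L)$.

**Step 3: creating a margin.** Fix $\ell\ge0$ and $\varepsilon>0$. Since $\kappa'<\infty$, the variable $\zeta_{\kappa'}$ has a density. So for small $\delta>0$, the law of $(W^{\kappa'}(t)+\delta t)_t$ is within $\varepsilon$ of the law of $W^{\kappa'}$ in total variation.

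Take an optimizer for $\Gamma(\ell)$, add $\delta t$ to its second path, and discard mass at most $\varepsilon$. This gives a subcoupling $\gamma$ of $\ell\operatorname{Law}(W^\kappa)$ and $\operatorname{Law}(W^{\kappa'})$, of mass at least $\Gamma(\ell)-\varepsilon$, on which

$$w(t)+H(t)+\delta t\le w'(t)\quad\text{for all }t.\tag{10}$$

**Step 4: the lower bound in Case I.** Choose sets $\mathcal G_n$ of prefixes, with $P_d(\mathcal G_n)\to1$, on which $\sum_{i\le m}(\xi_i-d_i)=o(\sigma)$ uniformly. By (7), the same estimate holds with $c$ in place of $d$.

Let $\mu_\xi,\nu_\xi$ be the conditional laws of the remaining coordinates. Matching equal prefixes and using Lemma 7(iii), we get

$$\Pi\ge(1-o(1))\sum_{\xi\in\mathcal G_n}P_d(\xi)\,\Pi\big(L_n(\xi)\mu_\xi,\nu_\xi\big).$$

It therefore suffices to prove, for fixed $\ell$ and any sequence $\xi\in\mathcal G_n$, that

$$\liminf_n\Pi(\ell\mu_\xi,\nu_\xi)\ge\Gamma(\ell).\tag{11}$$

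By Lemma 7(iii) and Skorokhod's theorem, there are kernels carrying $\operatorname{Law}(W^\kappa)$ to $\mu_\xi$ under which $\sup|w_n-w|\to0$ in probability. There are similar kernels for $\nu_\xi$. Apply them to the two coordinates of $\gamma$, and fix $\eta\in(0,1/4)$. By (9) and (10), after discarding mass $o(1)$ we have a subcoupling of $\ell\mu_\xi$ and $\nu_\xi$ whose partial sums are ordered whenever $t_j\ge\eta$.

We now repair the initial segment. Let $J=(m,j]$, where $j$ is the first index with $t_j\ge\eta$. The sums $a$ of $x_J$ and $b$ of $y_J$ satisfy $a\le b$. Using (T2), replace $(x_J,y_J)$ by an ordered pair with laws $P_c^J(\cdot\mid\text{sum}=a)$ and $P_c^J(\cdot\mid\text{sum}=b)$. Now all partial sums are ordered.

This resampling preserves $\mu_\xi$, and turns $\nu_\xi$ into some measure $\nu^\circ$. By Lemma 7(i) and (iii), the marginal of $\nu_\xi$ on $J$ is at most $CP_d^J$. Hence

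$$\|\nu^\circ-\nu_\xi\|\le C\sum_bP_d^J(\text{sum}=b)\,\big\|P_c^J(\cdot\mid b)-P_d^J(\cdot\mid b)\big\|\le2C\|P_c^J-P_d^J\|.$$

The squared Hellinger distance in coordinate $i\in J$ is at most $2\lambda_i$ if $c_i>d_i$. Otherwise it is at most

$$\frac{(c_i-d_i)^2}{c_i(1-c_i)}\le C'\,\frac{c_i(1-c_i)}{\sigma^2},$$

by (6) and the lower bound for $g_n$ on $(0,1/2]$. Here $C'$ does not depend on $\eta$. Subadditivity of the squared Hellinger distance gives

$$\|P_c^J-P_d^J\|^2\le8\sum_{i\in J}\lambda_i+4C'\eta+o(1).$$

By (R3), this tends to $0$ when $n\to\infty$ and then $\eta\to0$.

We have shown that, for the preorder $\sqsubseteq$,
$$\Pi(\ell\mu_\xi,\nu_\xi)\ge\Gamma(\ell)-\varepsilon-\|\nu^\circ-\nu_\xi\|-o(1).$$
Lemma 5 transfers this bound to $\le$. Letting $n\to\infty$, then $\eta\to0$, then $\varepsilon\to0$ proves (11).

**Step 5: the lower bound in Case II.** For $A>0$ define $d^A\le d$ by

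$$\operatorname{logit}c_i-\operatorname{logit}d_i^A=\max(h_i,-A/\sigma).$$

Then $\Pi\ge\Pi(\mu,P_{d^A})-o(1)$. The truncation leaves $\lambda_i$, $m$ and $L_n$ unchanged, and keeps the odds ratios nonincreasing. By (6) and (7), $\sum|c_i-d_i^A|=O(\sigma)$.

Step 4 used neither $p\le q$ nor the equality of the two conditioning thresholds. It therefore applies with $P_{d^A}$ in place of $\nu$, and with $\kappa'=-\infty$. Thus $\liminf\Pi\ge\mathbb E\Gamma_A(L)$, where $\Gamma_A$ is defined using $H_A(t)=\int_0^t\max(g,-A)$. It remains to show that $\lim_{A\to\infty}\Gamma_A\ge\Gamma$.

If $\tau=0$, then $H_A(t)=-At$. Build both processes from the same bridge. The constraint becomes $\zeta_\kappa-A\le\zeta_{\kappa'}$, whose probability tends to $1$. So $\Gamma_A(\ell)\to\min(\ell,1)$.

If $\tau>0$, consider a pair of paths satisfying (10). For large $A$ we have $H_A=H$ on $[0,\tau/2]$. Since $H_A\downarrow H$, the compact sets

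$$\{t\in[\tau/2,1]:w(t)+H_A(t)\ge w'(t)\}$$

decrease to the empty set, and so are eventually empty. Hence $w+H_A\le w'$ for all large $A$. This gives $\lim_A\Gamma_A(\ell)\ge\Gamma(\ell)-\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## 6. Proof of Corollary 4

The tilts $\theta,\theta'$ are bounded, so $c_i$ and $d_i$ stay away from $0$ and $1$. Consequently

$$\sigma\asymp\sqrt n,\qquad \lambda_i\asymp(h_i)_+^2,\qquad |c_i-d_i|\asymp|\beta_i-e^{\theta'-\theta}|.$$

Thus (1) gives $\Delta/\sigma\to\infty$, which proves (a).

It suffices to check the other statements along the two kinds of subsequence in (a). If $\Lambda\to\infty$, then $\Pi\to0$, and the statistic used for Theorem 3(a) also gives $d_{\rm TV}(P_{c\vee d},P_d)\to1$. So we consider a regular sequence with $\kappa'=-\infty$.

When $\tau=0$, we may take $m=\#\{i:h_i>0\}$ in (R3), after passing to a further subsequence. Then $\mathbb E_d\min(L_n,1)=1-d_{\rm TV}(P_{c\vee d},P_d)$. So **(2) holds whenever $\tau=0$**.

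(b) We must show that $\mathbb E\Gamma(L)>0$. We have $\mathbb E_d\sqrt{L_n}\ge e^{-C_\varepsilon\Lambda}$, and the $\sqrt{L_n}$ are uniformly integrable. Hence $\mathbb P(L>0)>0$.

Let $H^+(t)=\int_0^tg_+\ge H(t)$. By the Cameron–Martin theorem, the process $W^\circ(t)+H^+(t)-tH^+(1)$ has a law equivalent to that of $W^\circ$. It can therefore be coupled to equal the bridge of the second process with positive probability. Independently, $\zeta_\kappa+H^+(1)\le\zeta_{\kappa'}$ with positive probability. On both events $W^\kappa+H\le W^{\kappa'}$. Thus $\Gamma(\ell)\ge\min(\ell,1)\Gamma(1)>0$ for $\ell>0$.

(c) If $P_p(S_n\ge k)\to1$, both conditionings vanish in total variation, so $\Pi\to1$.

Under the second assumption, $\kappa>-\infty$. The stated condition on the $h_i$ is equivalent to having both $\tau=0$ and $\Lambda\to0$. If $\tau=0$, then (2) and the Hellinger bounds for product measures show that $\Pi\to1$ exactly when $\Lambda\to0$.

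If $\tau>0$, fix $t\in(0,\tau)$. We have $W^\kappa(t)\ge W^\circ(t)+t(\kappa\wedge0)$, and $W^\circ(t)$ has variance $t(1-t)<t$. So for sufficiently negative $z$,

$$\mathbb P(W^\kappa(t)+H(t)\le z)<\mathbb P(W^{-\infty}(t)\le z).$$

Hence $\Gamma(1)<1$. Since $\Gamma(\ell)\le\min(\ell,1)$ and $\mathbb EL\le1$, it follows that $\mathbb E\Gamma(L)<1$.

(d) If $\tau>0$, a positive fraction of the $\beta_i$ would lie in an interval of length $O(n^{-1/2})$. So $\tau=0$, and (2) holds.

If also $(h_1)_+\to0$, then under $P_d$ the variable $\log L_n$ is a sum of uniformly small independent terms, with variance $\Lambda+o(1)$ and mean $-\Lambda/2+o(1)$. The central limit theorem gives $\mathbb E_d\min(L_n,1)=2\Phi(-\sqrt\Lambda/2)+o(1)$. ∎
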